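\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}

\title{A short proof of hierarchical interpolation\\ in local theory extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sofronie-Stokkermans showed that, for a class of local extensions of a convex
theory, ground interpolants can be computed with tools for the base theory
alone. We give a short, self-contained proof of this theorem. The inductive
transformation of a set of clauses on which the original proof rests is replaced
by an argument about a single model. This argument yields interpolants for
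arbitrary finite sets of ground clauses, and shows in one paragraph that the
original procedure is correct.
\end{abstract}

\section{Introduction}

When two formulae contradict each other modulo a theory, one often wants a
reason which can be stated in the symbols they share. Such reasons are used to
refine abstractions in verification and to trace errors in combined knowledge
bases \cite{McM,Rue,S08}. The theories involved typically consist of a
well-understood base theory and a few further functions, subject to axioms such
as monotonicity.

More precisely, let $\T_1$ extend a base theory $\T_0$, and let $A\wedge B$ be
ground and unsatisfiable in $\T_1$. We look for an \emph{interpolant}: a ground
formula over the shared symbols which follows from $A$ and contradicts $B$. The
main theorem of Sofronie-Stokkermans \cite[Theorem~6.2]{S08} states that, under
five assumptions recalled in Section~\ref{sec:assumptions}, a procedure which
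reasons only in $\T_0$ terminates and finds one.

This paper contributes the following.
\begin{itemize}
\item We show that the interpolation problem reduces to $\T_0$ by examining one
model (Theorem~\ref{thm:exist}). No clause set is transformed, and $A$ and $B$
need not consist of unit clauses.
\item From the same three short lemmas we obtain the full theorem of \cite{S08}:
its procedure is correct, whichever clauses and separating terms it selects
(Theorem~\ref{thm:main}).
\end{itemize}
Neither proof relies on a lemma of \cite{S08} or on a theorem about
amalgamation.

The core of the original proof is \cite[Proposition~5.7]{S08}. It proves an
unsatisfiability claim and a logical equivalence by simultaneous induction on a
set of clauses. Each step contains an inner iteration, which searches for an
applicable clause, and a distinction of three cases. Further results justify
purification and translate the outcome back. The same separation method is used
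in \cite{RS} for linear arithmetic with free functions, and in \cite{PST} for
computing interpolating terms. Totla and Wies \cite{TW} take a semantic route,
refined in \cite{S18}: they derive the separability of axiom instances from an
amalgamation property of partial models. This also covers non-convex theories,
but the amalgamation property has to be established for the extension at hand.
Related amalgamation results are proved in \cite{BGR} for free functions and in
\cite{Lip} for monotone operations.

Our ingredients are not new. Splitting an axiom instance at shared terms
(Lemma~\ref{lem:split}) is the idea of \cite{S08}, with forerunners for equality
in \cite{McM,YM}. Using convexity to falsify all unentailed atoms at once, and
treating foreign terms as constants, are familiar from combination procedures
\cite{NO,Tin}. The passage to a partial model in Lemma~\ref{lem:closed} is that
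of \cite{S05}, and the conclusion of Theorem~\ref{thm:exist} is a form of
separability in the sense of \cite{TW}. The simplification comes from applying
convexity only once, to a set of literals which is already closed under the
relevant axiom instances.

\medskip\noindent
\emph{Structure of the paper:} Section~\ref{sec:motivation} shows the difficulty
on an example. Sections~\ref{sec:prelim} and~\ref{sec:local} fix the
terminology. Section~\ref{sec:hier} proves that interpolants exist, and
Section~\ref{sec:proc} that the procedure finds them. Section~\ref{sec:appl}
treats some additional axioms, and Section~\ref{sec:concl} concludes. The
appendix explains a convention concerning equality.

\section{Motivation}\label{sec:motivation}

Extend the theory of posets with a monotone function $f$, and let
\[
A:\ a\le c\ \wedge\ d\le f(f(a)),\qquad\quad
B:\ c\le b\ \wedge\ d\not\le f(f(b)).
\]
Two instances of monotonicity refute $A\wedge B$:
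\[
a\le b\to f(a)\le f(b),\qquad\quad
f(a)\le f(b)\to f(f(a))\le f(f(b)).
\]
Both mention $a$ as well as $b$, so neither can be attached to $A$ or to $B$.
The first can be replaced by $a\le c\to f(a)\le f(c)$ and
$c\le b\to f(c)\le f(b)$. The second can then be split in the same way at
$f(c)$. Poset reasoning now gives the interpolant $d\le f(f(c))$.

The term $f(c)$ does not occur in the input. It became available only through
the first split. This dependence between splits is what the induction in
\cite{S08} keeps track of.

\section{Preliminaries}\label{sec:prelim}

\subsection{Theories and models}
Theories are first-order, and equality $\approx$ counts as a predicate. Ground
formulae may contain \emph{free constants}, which do not belong to the signature
of the theory. We write $\models_\T$ for entailment in the models of $\T$, and
identify a finite set of formulae with its conjunction.

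A theory $\T$ is \emph{convex} if, whenever a conjunction of ground atoms entails
a nonempty disjunction of ground atoms, it entails one of the disjuncts.

\subsection{Interpolation}
\begin{defi}
A theory $\T$ has \emph{ground interpolation} if for all finite sets $F,G$ of
ground clauses with $F\wedge G\models_\T\bot$ there is a ground formula $I$,
whose free constants occur in both $F$ and $G$, such that $F\models_\T I$ and
$I\wedge G\models_\T\bot$.
\end{defi}

\begin{defi}
Let $P$ be a set of binary predicates. A theory $\T$ is \emph{$P$-interpolating}
if the following holds for all $R\in P$, all conjunctions $F,G$ of ground
literals, and all constants $a$ in $F$ and $b$ in $G$. If
$F\wedge G\models_\T a\,R\,b$, then
$F\wedge G\models_\T a\,R\,t\wedge t\,R\,b$ for some ground term $t$ whose free
constants occur in both $F$ and $G$. We call $t$ a \emph{separating term}.
\end{defi}

\section{Local theory extensions}\label{sec:local}

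\subsection{Definitions}
Let $\T_1=\T_0\cup\K$, where $\K$ is a finite set of universally quantified
clauses which may contain new function symbols of positive arity. These symbols
are the \emph{extension functions}, and a term starting with one of them is an
\emph{extension term}. For a set $G$ of ground clauses, $\K[G]$ is the set of
instances of $\K$ whose extension terms are ground terms occurring in $G$ or
$\K$.

\begin{defi}[\cite{S05,S08}]
The extension is \emph{local} if a finite set $G$ of ground clauses is
satisfiable in $\T_1$ whenever some model of $\T_0$ can be equipped with values
for the free constants and with \emph{partial} extension functions, so that all
ground terms of $G$ and $\K$ are defined and $G\wedge\K[G]$ is weakly satisfied.
\end{defi}

Weak satisfaction means that a clause is true under every assignment for which
all its terms are defined. We only meet ground clauses whose terms are all
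defined, so it amounts to ordinary truth.

\subsection{Reasoning in the base theory}
Instead of introducing names for extension terms, we let each term be its own
name. A \emph{base model} is a model of $\T_0$ together with an arbitrary value
for each free constant and each ground extension term. No relation is imposed
between the value of $f(u)$ and that of $u$. A ground formula is thus read as a
formula of $\T_0$, with its maximal extension terms as further free constants.

We write $\models_0$ for entailment in base models. From now on,
\emph{entails} and \emph{consistent} refer to $\models_0$. This is just
entailment in $\T_0$, so all properties of $\T_0$ apply to it. Evaluating terms
turns any model of $\T_1$ into a base model with the same true ground formulae.
Hence $\models_0$ implies $\models_{\T_1}$.

\section{Hierarchical interpolant computation}\label{sec:hier}

\subsection{Main idea}
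Call a formula pure if it is written in the vocabulary of $A$ or in that of $B$.
Suppose that $A\wedge B$ had a base model satisfying \emph{all} pure instances of
the axioms, and consider the pure literals true in it. The result of every
possible split is already among these literals, so the order of the splits plays
no role. Their consequences are therefore closed under the mixed instances too.
Convexity and locality then produce a model of $A\wedge B$ in $\T_1$.

\subsection{Assumptions and notation}\label{sec:assumptions}
We work under the assumptions of \cite{S08}.
\begin{description}
\item[Assumption 1:] $\T_0$ is convex.
\item[Assumption 2:] $\T_0$ is $P$-interpolating, for a set $P$ containing
$\approx$.
\item[Assumption 3:] $\T_0$ has ground interpolation.
\item[Assumption 4:] $\T_1=\T_0\cup\K$ is a local extension of $\T_0$.
\item[Assumption 5:] $\K$ is a union of pairs of clauses
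\begin{align}
\textstyle\bigwedge_{i=1}^n x_i\,R_i\,s_i(\bar y)\ &\to\ f(\bar x)\,R\,s(\bar y),
\label{eq:rule}\\
\textstyle\bigwedge_{i=1}^n x_i\,R_i\,z_i\ &\to\ f(\bar x)\,R\,f(\bar z).
\label{eq:mon}
\end{align}
Here $f$ is an extension function, $\bar x,\bar y,\bar z$ are disjoint tuples of
distinct variables, $R_1,\dots,R_n\in P$, and $R$ is transitive in $\T_0$. Each
of $s,s_1,\dots,s_n$ is a variable from $\bar y$ or an extension function applied
to such variables. At least one of them has the form $g(\bar y)$, containing all
of $\bar y$.
\end{description}

\begin{rem}
In \cite{S08} the term $g(\bar y)$ is $s$ itself. Our wording also admits axioms
such as $x\le g(y)\to f(x)\le y$. Finiteness of $\K$, distinctness of the
variables and ${\approx}\in P$ are tacit in \cite[Theorem~6.2]{S08}. The last
condition enters there through Proposition~5.7, which requires the premises of
congruence axioms to use predicates from $P$. Appendix~\ref{app:eq} shows that
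it cannot be omitted.
\end{rem}

Let $\K^+$ be $\K$ together with the congruence axioms
$\bigwedge_i x_i\approx z_i\to f(\bar x)\approx f(\bar z)$ of the extension
functions. Congruence is a special case of~\eqref{eq:mon}, and \eqref{eq:mon} is
a special case of~\eqref{eq:rule}. So every clause of $\K^+$ has the
form~\eqref{eq:rule}, and its companion~\eqref{eq:mon} is in $\K^+$. An
\emph{instance} will mean a ground instance of a clause of $\K^+$:
\begin{equation}\label{eq:inst}
\textstyle\bigwedge_{i=1}^n u_i\,R_i\,s_i(\bar v)\ \to\ f(\bar u)\,R\,s(\bar v).
\end{equation}
All instances are valid in $\T_1$.

Fix finite sets $A,B$ of ground clauses with $A\wedge B\models_{\T_1}\bot$. Let
$\Hc$ be the set of instances all of whose extension terms occur in $A\wedge B$.
It is finite, since an instance is determined by its axiom and the two terms
$f(\bar u)$ and $g(\bar v)$.

Sharing is understood as in \cite{S08}. Let $\sim$ be the least equivalence
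relation which relates extension functions occurring in the same clause of $\K$.
An \emph{$A$-term} or \emph{$A$-formula} is a ground one in which every free
constant occurs in $A$ and every extension function is $\sim$-equivalent to one
in $A$. The same definition applies to $B$. A term or formula is \emph{pure} if
it is of at least one of the two kinds, and \emph{shared} if it is of both. An
\emph{interpolant} for $A\wedge B$ is a shared formula $I$ with
$A\models_{\T_1}I$ and $I\wedge B\models_{\T_1}\bot$.

\subsection{Three lemmas}

\begin{lem}\label{lem:split}
Let $\Gamma$ be a set of pure literals which entails the premises of some
$C\in\Hc$. There are one or two pure instances, called \emph{parts} of $C$, whose
premises $\Gamma$ entails and whose conclusions together entail the conclusion
of $C$.
\end{lem}

\begin{proof}
Write $C$ as in~\eqref{eq:inst}. All extension functions of its axiom are
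$\sim$-equivalent. So if $f(\bar u)$ and $g(\bar v)$ both occur in $A$, or both
in $B$, then $C$ is pure and serves as its only part. Otherwise we may assume by
symmetry that $f(\bar u)$ occurs in $A$ and $g(\bar v)$ in $B$. Then $f$ is
shared, the $u_i$ are $A$-terms, and $s(\bar v)$ and the $s_i(\bar v)$ are
$B$-terms.

By compactness we may take $\Gamma$ finite. Divide it into $A$-literals
$\Gamma_A$ and $B$-literals $\Gamma_B$. For each $i$, apply Assumption~2 to
$\Gamma_A\wedge a\approx u_i$ and $\Gamma_B\wedge b\approx s_i(\bar v)$, where
$a,b$ are fresh constants. The separating term $t_i$ is shared, and substituting
for $a$ and $b$ gives
$\Gamma\models_0 u_i\,R_i\,t_i\wedge t_i\,R_i\,s_i(\bar v)$. Take as parts
\[
\textstyle\bigwedge_i u_i\,R_i\,t_i\to f(\bar u)\,R\,f(\bar t)
\qquad\text{and}\qquad
\bigwedge_i t_i\,R_i\,s_i(\bar v)\to f(\bar t)\,R\,s(\bar v).
\]
The first is an $A$-formula and an instance of~\eqref{eq:mon}. The second is a
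$B$-formula and an instance of~\eqref{eq:rule}. As $R$ is transitive, their
conclusions entail $f(\bar u)\,R\,s(\bar v)$.
\end{proof}

\begin{defi}
A set $\Gamma$ of ground literals is \emph{closed} if it entails $A\wedge B$ and
entails the conclusion of every clause of $\Hc$ whose premises it entails.
\end{defi}

\begin{lem}\label{lem:closed}
Every closed set is inconsistent.
\end{lem}

\begin{proof}
Suppose that $\Gamma$ is closed and consistent. Let $E$ consist of the atoms
negated in $\Gamma$ and of those premises of clauses in $\Hc$ which $\Gamma$ does
not entail. Then $\Gamma$ entails no member of $E$. By Assumption~1 (and
compactness, if $\Gamma$ is infinite), the positive literals of $\Gamma$ have a
base model $N$ in which all of $E$ is false. This model satisfies $\Gamma$, and
hence $A\wedge B$. It also satisfies $\Hc$: if the premises of a clause hold in
$N$, then $\Gamma$ entails them, and so entails the conclusion.

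For each extension term $f(\bar u)$ occurring in $A\wedge B$, define $f$ at the
values of $\bar u$ in $N$ to be the value of $f(\bar u)$ in $N$. This is
unambiguous, because $N$ satisfies the congruence instances in $\Hc$. In the
resulting partial structure every term occurring in $A\wedge B$ is defined and
keeps its value. Hence this structure satisfies $A\wedge B$ and
$\K[A\wedge B]\subseteq\Hc$. By Assumption~4, $A\wedge B$ is satisfiable in
$\T_1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:interp}
Let $\Sc$ be a finite set of pure instances with $A\wedge B\wedge\Sc\models_0\bot$.
Divide it into $A$-formulae $\Sc_A$ and $B$-formulae $\Sc_B$. Then
$A\wedge\Sc_A$ and $B\wedge\Sc_B$ have a ground interpolant in $\T_0$, and any
such formula $I$ is an interpolant for $A\wedge B$ in $\T_1$.
\end{lem}

\begin{proof}
Assumption~3 provides $I$. Its free constants and maximal extension terms occur
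on both sides, so $I$ is shared. We have $A\wedge\Sc_A\models_0 I$ and
$I\wedge B\wedge\Sc_B\models_0\bot$. Both entailments carry over to $\T_1$, where
$\Sc_A$ and $\Sc_B$ are valid and can be dropped.
\end{proof}

\subsection{Existence of interpolants}

\begin{thm}\label{thm:exist}
Under Assumptions 1--5, let $A,B$ be finite sets of ground clauses with
$A\wedge B\models_{\T_1}\bot$. Then $A\wedge B\wedge\Sc\models_0\bot$ for some
finite set $\Sc$ of pure instances. In particular, $A\wedge B$ has an
interpolant.
\end{thm}

\begin{proof}
Otherwise, by compactness, some base model $M$ satisfies $A\wedge B$ and all pure
instances. Let $\Gamma$ be the set of pure literals true in $M$. It contains a
literal of each clause of $A$ and $B$, so it entails $A\wedge B$. If $\Gamma$
entails the premises of $C\in\Hc$, then the parts of $C$ hold in $M$, and so do
their premises. Their conclusions therefore belong to $\Gamma$, and entail the
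conclusion of $C$. Thus $\Gamma$ is closed and consistent, contrary to
Lemma~\ref{lem:closed}. The last claim follows from Lemma~\ref{lem:interp}.
\end{proof}

\section{A procedure for hierarchical interpolation}\label{sec:proc}

Theorem~\ref{thm:exist} already allows us to find an interpolant by enumerating
pure instances until they refute $A\wedge B$. For conjunctions of literals, the
procedure of \cite{S08} selects the instances directly. It is shown in
Figure~\ref{fig:proc}. Where \cite{S08} names a term by a new constant and
substitutes the term back in a final step, we keep the term throughout.

\begin{figure}[ht]
\hrule\medskip
\noindent\emph{Given:} An extension satisfying Assumptions 1--5, and conjunctions
$A,B$ of ground literals with $A\wedge B\models_{\T_1}\bot$.

\smallskip\noindent\emph{Task:} Compute an interpolant for $A\wedge B$.

\smallskip\noindent\emph{Method:}
\begin{description}
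\item[Step 1] Form $\Hc$. Set $\Gamma:=A\cup B$ and $\Sc:=\emptyset$.
\item[Step 2] While $\Gamma$ entails the premises of an unprocessed clause
$C\in\Hc$, process $C$: compute its parts as in Lemma~\ref{lem:split}, add them
to $\Sc$, and add their conclusions to $\Gamma$.
\item[Step 3] Return an interpolant in $\T_0$ of $A\wedge\Sc_A$ and
$B\wedge\Sc_B$.
\end{description}
\hrule
\caption{The interpolation procedure of \cite{S08}}\label{fig:proc}
\end{figure}

\begin{thm}[{\cite[Theorem~6.2]{S08}}]\label{thm:main}
Suppose that Assumptions 1--5 hold, and that procedures are given for deciding
ground entailment and for computing separating terms and ground interpolants in
$\T_0$. Let $A,B$ be conjunctions of ground literals with
$A\wedge B\models_{\T_1}\bot$. Then every run of the procedure in
Figure~\ref{fig:proc} terminates and returns an interpolant for $A\wedge B$.
\end{thm}

\begin{proof}
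The set $\Gamma$ only ever contains pure literals, so Lemma~\ref{lem:split}
applies in each round, and there are at most $|\Hc|$ rounds. Each literal added
to $\Gamma$ is the conclusion of a clause of $\Sc$ whose premises follow from
earlier literals. Hence $A\wedge B\wedge\Sc\models_0\Gamma$ at all times. When
the loop ends, every clause of $\Hc$ whose premises $\Gamma$ entails has been
processed, so $\Gamma$ is closed. By Lemma~\ref{lem:closed} it is inconsistent.
Thus $A\wedge B\wedge\Sc\models_0\bot$, and Lemma~\ref{lem:interp} applies.
\end{proof}

\noindent\textbf{Complexity:} If $A\wedge B$ contains $m$ extension terms, then
$|\Hc|\le(|\K|+1)m^2$. Each round searches $\Hc$ for an applicable clause and
computes at most one separating term per premise of that clause. Interpolation in
$\T_0$ is invoked once. The procedure being that of \cite{S08}, its cost is
unchanged.

\begin{rem}
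Step~3 receives the clauses of $\Sc$, as in the proof of
\cite[Theorem~6.2]{S08}. Their conclusions alone would not do, because a
conclusion on the side of $A$ may have been derived with the help of $B$. Adding
further pure instances to $\Sc$ is harmless. The loop may also be left as soon as
$\Gamma$ is inconsistent, so separating terms are needed only for consistent sets
of literals.
\end{rem}

\section{Applications}\label{sec:appl}

Specifications often combine monotonicity with bounds such as
$\phi(\bar x)\to f(\bar x)\le t(\bar x)$, where $\phi$ and $t$ belong to the base
signature (cf.\ \cite[Example~6.4]{S08}). Theorem~\ref{thm:exist} covers these as
well. Let $\K$ contain, besides the pairs of Assumption~5, any clauses whose only
extension term is some $f(\bar x)$, with $\bar x$ listing all variables of the
clause. These clauses need not be Horn. Assume that the whole extension is local.

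An instance of such a clause in $\K[A\wedge B]$ is pure, since its term
$f(\bar u)$ occurs in $A$ or in $B$. Add the instance to that side, and form
$\K^+$ from the pairs only. This changes neither the extension terms and
vocabularies of $A$ and $B$ nor their meaning in $\T_1$. The model $N$ of
Lemma~\ref{lem:closed} satisfies the added instances because it satisfies
$A\wedge B$. The rest of the proof is unchanged, so $A\wedge B$ has an
interpolant.

\section{Conclusions}\label{sec:concl}

The hierarchical interpolation theorem rests on one observation: a set of
literals which entails $A\wedge B$ and is closed under the local instances is
inconsistent in the base theory. The pure literals true in a model of all pure
instances would form such a set, which gives the existence of interpolants. The
final state of the procedure is such a set, which gives its correctness.

Each hypothesis has a single role. Separating terms and the shape of the axioms
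give Lemma~\ref{lem:split}, convexity and locality give Lemma~\ref{lem:closed},
and ground interpolation gives Lemma~\ref{lem:interp}. The argument does not
replace the methods of \cite{TW,S18} for non-convex base theories.

\begin{thebibliography}{99}
\bibitem{Bac} P.~D. Bacsich. Amalgamation properties and interpolation theorems
for equational theories. \emph{Algebra Universalis} 5:45--55, 1975.

\bibitem{BGR} R.~Bruttomesso, S.~Ghilardi and S.~Ranise. Quantifier-free
interpolation in combinations of equality interpolating theories. \emph{ACM
Transactions on Computational Logic} 15(1), 2014.

\bibitem{Lip} P.~Lipparini. Preservation of superamalgamation by expansions.
arXiv:2203.10570, 2022.

\bibitem{McM} K.~L. McMillan. An interpolating theorem prover.
\emph{Theoretical Computer Science} 345(1):101--121, 2005.

\bibitem{NO} G.~Nelson and D.~C. Oppen. Simplification by cooperating decision
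procedures. \emph{ACM Transactions on Programming Languages and Systems}
1(2):245--257, 1979.

\bibitem{PST} D.~Peuter, V.~Sofronie-Stokkermans and S.~Thunert. On
$P$-interpolation in local theory extensions and applications to the study of
interpolation in the description logics $\mathcal{EL}$, $\mathcal{EL}^+$. In
\emph{CADE-29}, 2023. Extended version: arXiv:2307.08843.

\bibitem{Rue} P.~R\"ummer. Craig interpolation in program verification.
arXiv:2602.08532, 2026.

\bibitem{RS} A.~Rybalchenko and V.~Sofronie-Stokkermans. Constraint solving for
interpolation. In \emph{VMCAI}, 2007.

\bibitem{S05} V.~Sofronie-Stokkermans. Hierarchic reasoning in local theory
extensions. In \emph{CADE-20}, 2005.

\bibitem{S08} V.~Sofronie-Stokkermans. Interpolation in local theory extensions.
\emph{Logical Methods in Computer Science} 4(4:1), 2008. arXiv:0806.4553.

\bibitem{S18} V.~Sofronie-Stokkermans. On interpolation and symbol elimination
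in theory extensions. \emph{Logical Methods in Computer Science} 14(3:23), 2018.

\bibitem{Tin} C.~Tinelli. Cooperation of background reasoners in theory
reasoning by residue sharing. \emph{Journal of Automated Reasoning} 30(1):1--31,
2003.

\bibitem{TW} N.~Totla and T.~Wies. Complete instantiation-based interpolation.
In \emph{POPL}, 2013.

\bibitem{YM} G.~Yorsh and M.~Musuvathi. A combination method for generating
interpolants. In \emph{CADE-20}, 2005.
\end{thebibliography}

\appendix
\section{Equality must belong to $P$}\label{app:eq}

Let $\T_0$ have one unary predicate $U$ and the axiom
$U(x)\wedge U(y)\to x\approx y$. As a Horn theory, it is convex. Two of its
models can be amalgamated over a common, possibly empty, substructure: take their
union, disjoint outside that substructure, and identify the elements satisfying
$U$. Every universal theory with amalgamation has ground interpolation
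\cite{Bac}, so $\T_0$ does.

Add a free unary function $f$, and take $P=\emptyset$ and $\K=\emptyset$. The
extension is local, because any partial function extends to a total one. Thus
Assumptions 1--5 hold, except for ${\approx}\in P$. The formulae
\[
A:\ U(a)\wedge f(a)\approx c,\qquad\quad B:\ U(b)\wedge f(b)\not\approx c
\]
are jointly unsatisfiable. On $\{0,1\}$, put $U=\{1\}$, $a=b=1$ and $c=0$. Then
$A$ holds if $f$ is constantly $0$, and $B$ holds if $f$ is the identity. In both
models every shared term $f^k(c)$ has value $0$. The two models therefore satisfy
the same shared formulae, and no interpolant exists.

\end{document}
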